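# A midpoint proof of the optimal exponent for parameter modulation and estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniform parameter is sent for time $T$ over the infinite-bandwidth white Gaussian channel. Merhav showed that the least probability of an estimation error larger than $e^{-RT}$ decays with exponent $E(R)$, the reliability function of the channel. His converse quotes the channel-coding converse, which contains the main difficulty. We give a short proof that uses no coding theorem. The converse consists of three substitutions into one consequence of Hölder's inequality. The new step treats low rates: it runs the given estimator at the midpoint of two independent signals and at half amplitude.

## 1. The theorem and its earlier proofs

Let $U$ be uniform on $[-\frac12,\frac12)$. A *modulator* assigns to each $u$ a waveform $x(\cdot,u)$ on $[0,T)$ of power $T^{-1}\int_0^T x(t,u)^2\,dt\le S$. The receiver observes $x(t,U)$ in independent white Gaussian noise of two-sided spectral density $N_0/2$, and an *estimator* produces $\hat U$. Both maps are measurable and otherwise arbitrary. Put

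$$
C=\frac S{N_0},\qquad p=\mathbb P\{|\hat U-U|>e^{-RT}\},
$$

$$
E(R)=\begin{cases}C/2-R,&0\le R\le C/4,\\ (\sqrt C-\sqrt R)^2,&C/4\le R\le C,\\ 0,&R\ge C.\end{cases}
$$

**Theorem.** *Fix $C,R>0$.*

**(a)** *For every $T>0$, some modulator of power exactly $S$ and some estimator satisfy $p\le e^{-TE(R)}$.*

**(b)** *There are constants $K,T_0$, depending only on $C$ and $R$, such that for $T\ge T_0$ every modulator and estimator satisfy*
$$
p\ge \exp\{-TE(R)-K\sqrt{T\ln T}\}.
$$

*Consequently $\lim_{T\to\infty}-T^{-1}\ln\inf p=E(R)$, where the infimum is over modulator–estimator pairs.*

This contains Theorems 1 and 2 of Merhav [1]. His lower bound is $(1-e^{-\epsilon T})e^{-T[E(R-\epsilon)+o(1)]}$, which follows from (b) because $E$ is nonincreasing.

### Earlier proofs

Following Ziv and Zakai [2], Merhav averages over shifted grids to reduce estimation to detection. He then quotes the fact that any $e^{RT}$ signals of power $S$ have decoding error probability at least $e^{-T[E(R)+o(1)]}$. The difficult range is $0<R<C/4$, where the sphere-packing bound is not tight. I know of two routes to this fact.

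1. **The classical route** combines a sphere-packing bound for list decoding, a zero-rate bound, and the straight-line argument of Shannon, Gallager and Berlekamp [3]. That argument splits the observation into two parts and applies one bound to each. See [4, §§3.6–3.8], and Wyner [5] for the converse on this channel.

2. **The weak simplex theorem**, proved by Mulgund in 2026 [6], says that the regular simplex is the best set of equiprobable equal-energy signals. One can then bound the error probability of the simplex from below. Later proofs use induction and a variational analysis of covariance matrices [7], or a variational analysis of spherical caps and the Borell–Brascamp–Lieb inequality [8]. These works establish much more than an exponent, and their proofs are much longer than the one below.

The idea that low-rate errors arise near midpoints of pairs of signals, and should add up over the pairs, is also known. The obstacle is that the error events overlap. For the discrete-time Gaussian channel, Burnashev [9] controls the overlap through the distance distribution of the code and bounds on covering multiplicities.

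### What is new

The contribution is the argument of §3.2, which I have not found in the literature. It uses the estimator itself to name the competing parameter responsible for an error, so no overlap needs to be estimated. The resulting converse needs no reduction to codes, list decoding, straight-line theorem, distance distribution or geometric extremal result.

The other ingredients are standard and are proved here in full:

- The shift lemma is the Gaussian case of the Hölder change-of-measure bound; see Atar and Merhav [10].
- Section 3.1 is the auxiliary-channel method of Haroutunian [11]; compare Sahai [12, §IV].
- The average-distance estimate in §3.2 is the usual Plotkin-type computation.
- Part (a) uses the scheme of [1] and Gallager's $\rho$-trick [13].

## 2. Normalization and the shift lemma

Expand the received waveform in an orthonormal basis of $L^2[0,T)$ and divide by $\sqrt{N_0}$. The model becomes

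$$
\hat U=f(X+Z),\qquad X=x(U)\in\ell^2,\qquad \|X\|^2\le c:=CT.
$$

Here $Z$ is a sequence of independent $N(0,\frac12)$ variables, independent of $U$, and $f$ is a measurable function on $\mathbb R^{\mathbb N}$.

For $h\in\ell^2$, the variable $\langle h,Z\rangle$ is $N(0,\|h\|^2/2)$, so

$$
\mathbb E\,e^{2\langle h,Z\rangle}=e^{\|h\|^2}. \tag{1}
$$

The law of $Z+h$ has density $e^{2\langle h,z\rangle-\|h\|^2}$ with respect to the law of $Z$. For events depending on finitely many coordinates this is completion of the square, and such events determine the law.

Define the decreasing function

$$
\lambda(t)=\sqrt{\ln(1/t)}\quad(0<t\le 1),\qquad \lambda(0)=\infty .
$$

**Shift lemma.** *Let $W$ be independent of $Z$, and let $h=h(W)\in\ell^2$ satisfy $\|h\|\le b$. Let $A$ be an event defined in terms of $(W,Z)$, and let $A'$ be the same event with $Z+h$ in place of $Z$. Then*
$$
\lambda(\mathbb P(A))\le\lambda(\mathbb P(A'))+b .
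$$

*Proof.* Put $L=e^{2\langle h,Z\rangle-\|h\|^2}$. Conditioning on $W$ gives $\mathbb P(A')=\mathbb E[1_AL]$. Let $a=\lambda(\mathbb P(A))$. If $a=\infty$, then $\mathbb P(A')=0$ and the claim holds. It is trivial if $b=0$ or $a\le b$.

Otherwise put $k=a/b>1$. By (1), $\mathbb EL^k\le e^{k(k-1)b^2}$. Hölder's inequality gives

$$
\mathbb P(A')\le \mathbb P(A)^{1-1/k}(\mathbb EL^k)^{1/k}\le e^{-a^2(1-1/k)+(k-1)b^2}=e^{-(a-b)^2}.\qquad\square
$$

## 3. The converse: proof of (b)

Put $\delta=e^{-RT}$ and $q=4\delta$, and take $T$ large enough that $q<1/5$. Say that a guess $t$ *hits* $u$ if $|t-u|\le\delta$, and *misses* $u$ otherwise. Let $V$ be a copy of $U$ independent of $(U,Z)$. We use only two properties of the prior.

**(P1)** Any fixed guess hits $U$ with probability at most $q$.

**(P2)** With probability at least $1-q$, the values $U$ and $V$ are *separated*, meaning that no guess hits both.

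Both hold because an interval of length $4\delta$ has probability at most $q$.

### 3.1. Attenuating the signal

For $0\le\theta\le1$, apply the same estimator $f$ to a weaker signal and set

$$
p_\theta=\mathbb P\{f(\theta X+Z)\text{ misses }U\}.
$$

Thus $p_1=p$. The lemma, applied to $\{f(X+Z)\text{ misses }U\}$ with shift $(\theta-1)X$, gives

$$
\lambda(p)\le\lambda(p_\theta)+(1-\theta)\sqrt c. \tag{2}
$$

The event $\{f(Z)\text{ hits }U\}$ has probability at most $q$ by (P1). The lemma with shift $\theta X$ gives

$$
\lambda(q)\le\lambda(1-p_\theta)+\theta\sqrt c. \tag{3}
$$

Choose $\theta=\min\{1,(\lambda(q)-1)/\sqrt c\}$, which is positive because $q<1/e$. By (3), $1-p_\theta\le1/e$. Hence $p_\theta\ge1/e$, that is, $\lambda(p_\theta)\le 1$. Writing $t_+=\max\{t,0\}$, we get from (2)

$$
\lambda(p)\le(\sqrt c-\lambda(q))_++2 .
$$

Since $c=CT$ and $\lambda(q)^2=RT-\ln4$, squaring yields

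$$
\ln(1/p)\le T(\sqrt C-\sqrt R)_+^2+O(\sqrt T).
$$

This proves (b) for $R\ge C/4$. Here and in §3.2, implied constants depend only on $C$ and $R$.

### 3.2. Moving to the midpoint

Fix $\eta$ with $q\le\eta<1/5$, and put

$$
X'=x(V),\qquad h=\frac{X'-X}{2},\qquad b=\sqrt{\frac{c}{2(1-5\eta)}}.
$$

Since $X$ and $X'$ are independent and identically distributed,

$$
\mathbb E\|h\|^2=\tfrac12\big(\mathbb E\|X\|^2-\|\mathbb EX\|^2\big)\le c/2 .
$$

Let $G$ be the event that $\|h\|\le b$ and that $U,V$ are separated. Markov's inequality and (P2) give $\mathbb P(G)\ge5\eta-q\ge4\eta$.

Now consider the event

$$
A=G\cap\big\{f(X+Z)\text{ misses }U\big\}\cap\big\{f(\tfrac12X+Z)\text{ hits }V\big\}.
$$

Given $(U,Z)$, the guess $f(\frac12X+Z)$ is fixed, so it hits $V$ with probability at most $q$. Therefore

$$
\mathbb P(A)\le pq. \tag{4}
$$

Replace $Z$ by $Z+h1_G$. This shift depends only on $(U,V)$ and has norm at most $b$. It turns $A$ into

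$$
A'=G\cap\big\{f(\tfrac12(X+X')+Z)\text{ misses }U\big\}\cap\big\{f(\tfrac12X'+Z)\text{ hits }V\big\}.
$$

On $G$, the guess $f(\frac12(X+X')+Z)$ misses at least one of $U$ and $V$. Exchanging $U$ and $V$ preserves this guess, the event $G$, and the joint law of $(U,V,Z)$. So the first two events defining $A'$ occur together with probability at least $\mathbb P(G)/2\ge2\eta$. The third fails with probability $p_{1/2}$. Hence

$$
\mathbb P(A')\ge2\eta-p_{1/2}.
$$

If $p_{1/2}\ge\eta$, we apply (2) with $\theta=\frac12$. Otherwise $\mathbb P(A')\ge\eta$, and we apply the shift lemma and (4). The two cases give

$$
\lambda(p)\le\tfrac12\sqrt c+\lambda(\eta)\qquad\text{or}\qquad\lambda(pq)\le b+\lambda(\eta). \tag{5}
$$

Take $\eta=1/T$, which is allowed for large $T$. Then $\lambda(\eta)^2=\ln T$ and $b^2=CT/2+O(1)$, while $\lambda(pq)^2=\ln(1/p)+RT-\ln 4$. Squaring (5) yields

$$
\ln(1/p)\le T\max\{C/4,\;C/2-R\}+O(\sqrt{T\ln T}).
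$$

For $R\le C/4$ the maximum is $C/2-R=E(R)$. This completes the proof of (b). $\square$

The third event in $A$ is what improves the two-point exponent $C/2$ to $C/2-R$. If the observation is $Y=\frac12(X+X')+Z$, then $Y-\frac12X=\frac12X'+Z$. So $f(Y-\frac12X)$ identifies the competitor $V$ whenever $f$ works at half amplitude. Requiring this identification costs at most $p_{1/2}$ at the midpoint, and it supplies the factor $q$ in (4).

## 4. Achievability: proof of (a)

Split $[-\frac12,\frac12)$ into $M=\lceil e^{RT}/2\rceil\le e^{RT}$ equal cells. If $U$ lies in cell $i$, send $\sqrt c\,e_i$, where $e_i$ is the $i$th basis vector. The estimator finds the largest of the first $M$ received coordinates and outputs the center of the corresponding cell.

The center of a cell hits every point of that cell. A miss therefore requires $Z_j\ge\sqrt c+Z_i$ for some $j\le M$ with $j\ne i$. Let $s\ge0$ and $0\le\rho\le1$. Given $U$ and $Z_i$, the union bound, Markov's inequality and (1) bound the probability of this event by

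$$
\min\big\{1,\;Me^{s^2-2s(\sqrt c+Z_i)}\big\}\le M^\rho e^{\rho s^2-2\rho s(\sqrt c+Z_i)} .
$$

Average over $Z_i$ using (1), and choose $s=\sqrt c/(1+\rho)$:

$$
p\le M^\rho e^{\rho(1+\rho)s^2-2\rho s\sqrt c}=M^\rho e^{-\rho c/(1+\rho)}. \tag{6}
$$

Thus $p\le\exp\{-T[\rho C/(1+\rho)-\rho R]\}$. Take $\rho=1$ if $R\le C/4$, take $\rho=\sqrt{C/R}-1$ if $C/4\le R\le C$, and take $\rho=0$ if $R\ge C$. In each case the bracket equals $E(R)$. $\square$

## 5. Further results from the same proof

Inequalities (2)–(5) use only (P1), (P2) and the bound $\|X\|^2\le c$. They also give the following extensions from [1], and the coding theorem quoted there.

**Strong converse** [1, §3.1]. For $R>C$, inequality (3) with $\theta=1$ gives
$$
1-p\le\exp\{-T(\sqrt R-\sqrt C)^2+O(1)\}.
$$

**Vector parameters** [1, §4.1]. Let $U$ be uniform on $[-\frac12,\frac12)^d$, with $d$ and $R_1,\dots,R_d>0$ fixed, and put $R=\sum_iR_i$. Say that $t$ hits $u$ if $|t_i-u_i|\le e^{-R_iT}$ for all $i$. Then (P1) and (P2) hold with $q=4^de^{-RT}$. Section 4 applies with $M=\prod_i\lceil e^{R_iT}/2\rceil\le e^{RT}$ boxes. The optimal exponent is therefore $E(R_1+\dots+R_d)$.

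**Average power** [1, §4.4 and Appendix B]. Assume only that $\mathbb E\|x(U)\|^2\le c$. By Markov's inequality, the set $D=\{u:\|x(u)\|^2\le c+1\}$ has probability at least $1/(c+1)$. The prior conditioned on $D$ satisfies (P1) and (P2) with $q=4(c+1)\delta$. Apply §3 to this prior, with $c+1$ in place of $c$, and use
$$
p\ge \frac{\mathbb P\{\hat U\text{ misses }U\mid U\in D\}}{c+1}.
$$
The extra factors change the bounds on $\ln(1/p)$ by $O(\ln T)$, so (b) still holds. No continuity or boundedness of the power as a function of $u$ is needed.

**Fixed thresholds** [1, §2]. Fix $\delta<1/20$ and let $T\to\infty$. Use (5) with $\eta=q=4\delta$, and (6) with $\rho=1$ and $M=\lceil1/(2\delta)\rceil$. The lower and upper limits of $-T^{-1}\ln\inf p$ then lie between $C/2$ and $C/(2-40\delta)$. Both tend to $E(0)=C/2$ as $\delta\to0$.

**Channel coding.** Let $U$ be uniform on $M=\lfloor e^{RT}\rfloor$ messages, and let "hits" mean "equals". Then (P1) and (P2) hold with $q=1/M$. Sections 3 and 4 thus also prove that $E(R)$ is the reliability function of the infinite-bandwidth Gaussian channel.
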